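# Measure and category are independent in higher-order reverse mathematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all implications, over $\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{0,1}$ with full induction, between twelve central principles of higher-order reverse mathematics. In particular, neither the Baire category theorem nor the pigeonhole principle for measure implies the other, as Sanders conjectured. Two implications connect principles that had been studied separately: the Jordan decomposition theorem implies Cousin's lemma, and Cousin's lemma implies the Baire category theorem. The separations come from eight ω-models. Seven are obtained in ZFC. The eighth is obtained in ZFC over $\Pi^1_1\text{-}\mathsf{CA}_0^\omega$, and from an inaccessible cardinal over $\mathsf Z_2^\omega$.

## 1. Introduction

### The principles

We use Kohlenbach's base theory $\mathsf{RCA}_0^\omega$ [Ko]. The system $\mathsf{ACA}_0^\omega$ adds the functional $\exists^2$, and $\Pi^1_1\text{-}\mathsf{CA}_0^\omega$ adds the Suslin functional. The system $\mathsf Z_2^\omega$ adds, for every $k$, a functional deciding $\Sigma^1_k$ formulas with real parameters. The axiom $\mathsf{QF\text{-}AC}^{0,1}$ is countable choice of reals for quantifier-free formulas with arbitrary parameters. Put

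$$\mathsf T=\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{0,1}+\text{induction for all formulas}.$$

Sets of reals are given by characteristic functions, without codes. A set is *null* if it can be covered by sequences of intervals of arbitrarily small total length.

Each entry of the following table asserts the conclusion of its column for every sequence $(X_n)$ of subsets of $[0,1]$ satisfying the hypothesis of its row.

| Every $X_n$ is | $\bigcup X_n$ lies in the range of a sequence | $\bigcup X_n$ is null | $\bigcup X_n\ne[0,1]$ |
|---|---|---|---|
| at most a singleton | cocode₀ | CMZ | NIN |
| finite | enum | FMZ | NIN$_{\rm alt}$ |
| closed and null | | PHP | WBCT |
| closed and nowhere dense | | | BCT |

Restricting the last three rows to increasing sequences, as in [S1], makes no difference in $\mathsf T$. The other three principles are:

- **BOOT:** for every functional $Y$, the set $\{n:\exists x\ Y(x,n)=0\}$ exists.
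- **open:** every open subset of $[0,1]$ is the union of a sequence of rational intervals.
- **HBU:** for every $\Psi:2^\omega\to\omega$, finitely many of the cylinders $[x\restriction\Psi(x)]$ cover $2^\omega$. This is Cousin's lemma in its Cantor space form [NS1].

Many classical theorems are equivalent to one of these. For example, cocode₀ is equivalent to the Jordan decomposition theorem [NS4], and NIN$_{\rm alt}$ to basic facts about regulated functions [S2]. By [S1], BCT is equivalent to the existence of continuity points of semicontinuous functions, and PHP to forms of the Vitali–Lebesgue theorem.

### Previous results

Normann and Sanders proved that $\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{0,1}$ does not prove NIN [NS3], and recently extended this to stronger choice axioms [NS6]. Their model refutes all twelve principles at once.

Over weak base theories, some of the principles differ in their second-order consequences (see [S3, ST]). There are also non-computability results for associated functionals [NS5]. I know of no earlier separation of any two of the twelve over $\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{0,1}$.

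Sanders conjectured that BCT and PHP are incomparable over that theory, and left open whether WBCT implies CMZ [S1, §4.1 and Figure 1]. Sanders and Taranovsky [ST, §2.2] speculated that CMZ does not follow from bounded numerical choice:

- **BNC$^\omega$:** if $\forall n\,\exists m\,\forall x\ Y(x,n,m)\neq0$, then some $g\in\omega^\omega$ satisfies $\forall n\,\exists m\le g(n)\,\forall x\ Y(x,n,m)\ne0$.

### New results

**Theorem A.** $\Pi^1_1\text{-}\mathsf{CA}_0^\omega$ proves cocode₀ → HBU and HBU → BCT.

**Theorem B.** Each of the following holds in some ω-model of $\mathsf T$.

1. HBU + BCT + BNC$^\omega$ + ¬CMZ.
2. PHP + ¬BCT, provided there is an inaccessible cardinal.
3. BCT + ¬HBU.
4. open + ¬BOOT.
5. enum + ¬PHP.
6. cocode₀ + ¬FMZ.
7. FMZ + ¬WBCT.
8. CMZ + ¬NIN$_{\rm alt}$.

Without the inaccessible, (2) holds with $\Pi^1_1\text{-}\mathsf{CA}_0^\omega$ in place of $\mathsf Z_2^\omega$.

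Items (1) and (2) settle the questions just quoted. Unprovability is a $\Pi^0_1$ statement, so the non-implications drawn from (2) need only the consistency of an inaccessible.

**Theorem C.** $\mathsf T$ proves

$$\mathrm{BOOT}\to\mathrm{open}\to\mathrm{enum}\to\mathrm{cocode}_0\to\mathrm{HBU}\to\mathrm{BCT}\to\mathrm{WBCT}\to\mathrm{NIN_{alt}}\to\mathrm{NIN},$$
$$\mathrm{open}\to\mathrm{PHP}\to\mathrm{FMZ}\to\mathrm{CMZ}\to\mathrm{NIN},$$
$$\mathrm{PHP}\to\mathrm{WBCT},\qquad \mathrm{enum}\to\mathrm{FMZ}\to\mathrm{NIN_{alt}},\qquad \mathrm{cocode}_0\to\mathrm{CMZ}.$$

If ZFC with an inaccessible cardinal is consistent, then $\mathsf T$ proves an implication between two of the twelve principles only when it follows from these by transitivity.

The existence of a countable ω-model of a recursive theory is a $\Sigma^1_1$ statement. We may therefore build our models in forcing extensions. Standard facts about Cohen and random forcing can be found in [BJ]. Forcing was used for different higher-order principles by Schweber [Sch].

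## 2. Proof of Theorem A

The proof passes through the argument of Zermelo's well-ordering theorem (see [Ka]). It has computability-theoretic precedents. Heine–Borel realisers together with the Suslin functional compute non-monotone inductions (see [N, §6]), and non-monotone inductions compute Baire realisers [NS2, §6].

Work in $\Pi^1_1\text{-}\mathsf{CA}_0^\omega$. Given $\theta:2^\omega\to\omega$, a *θ-chain* is a well-ordering $(A,\preceq)$ with $A\subseteq\omega$ such that

$$a=\theta(\{b:b\prec a\})\quad\text{for all }a\in A.$$

We identify a chain with the characteristic function of $\preceq$. Being a θ-chain is decidable using $\theta$ and the Suslin functional.

Of any two θ-chains, one is an initial segment of the other. Indeed, their largest common initial segment $J$ exists by arithmetical comprehension. If it were proper in both, the next element of each would be $\theta(J)$, contradicting maximality.

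Consequently, the union of a sequence of θ-chains is a θ-chain. Also, for each $n$ there is at most one θ-chain with last element $n$.

Consider the principle

> **(Z)** For every $\theta$ there is a θ-chain $(A,\preceq)$ with $\theta(A)\in A$.

**Each of cocode₀ and HBU implies (Z).** Suppose (Z) fails for $\theta$. For $x\in2^\omega$, take the union of those columns $(x)_i$ that are θ-chains, and let $A$ be its field. Put $n(x)=\theta(A)$. Then $n(x)\notin A$, so appending $n(x)$ to the union gives a θ-chain $w(x)$. This chain is not a column of $x$.

Let $X_n$ be the set of θ-chains with last element $n$. Each $X_n$ has at most one element, and the map $w$ shows that no sequence lists $\bigcup X_n$. Embedding $2^\omega$ in $[0,1]$ refutes cocode₀.

Next, let $j$ be least such that $(x)_{n(x)}(j)\neq w(x)(j)$, and put $\Psi(x)=\langle n(x),j\rangle+1$. Given $x_1,\dots,x_k$, choose $y$ with $(y)_{n(x_i)}=w(x_i)$ for all $i$. This is possible because $n(x_i)$ determines $w(x_i)$. Then $y\notin[x_i\restriction\Psi(x_i)]$ for every $i$, so HBU fails.

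**(Z) implies HBU.** Identify numbers with finite binary strings. Let $x_A$ be the leftmost point outside $\bigcup_{\sigma\in A}[\sigma]$, or $00\ldots$ if there is none. Put $\theta(A)=x_A\restriction\Psi(x_A)$, and take a chain as in (Z).

Since $\theta(A)\in A$, the point $x_A$ is covered by $A$. Hence $A$ covers $2^\omega$, and by weak König's lemma a finite subset covers. Each $\sigma\in A$ equals $x_B\restriction\Psi(x_B)$, where $B$ is its set of predecessors. This proves HBU.

**(Z) implies BCT.** Suppose nowhere dense sets $X_n$ cover $[0,1]$. Identify numbers with pairs $(n,J)$, where $J$ is a nonempty relatively open rational interval of $[0,1]$. Call $(n,J)$ *true* if $J$ meets $X_n$. For a set $A$ of pairs, let

$$O_n^A=\bigcup\{J:(n,J)\notin A\}.$$

If all $O_n^A$ are dense, the usual nested interval construction gives a point $x_A\in\bigcap_nO_n^A$, arithmetically in $A$. Otherwise put $x_A=0$.

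Let $n$ be least with $x_A\in X_n$. Let $J$ be the first interval with $x_A\in J$ and $(n,J)\notin A$, or $[0,1]$ if there is none. Put $\theta(A)=(n,J)$.

All values of $\theta$ are true, so the field $A$ of any θ-chain consists of true pairs. Since $X_n$ is nowhere dense, every $O_n^A$ is then dense. Hence $\theta(A)\notin A$, contradicting (Z). ∎

## 3. The model generated by a function

Let $R\subseteq\omega^\omega$ be nonempty and closed under joins. Suppose we have a family of *basic maps* $R\to R$ that

- contains all maps arithmetical in a parameter from $R$, and
- is closed under composition, pairing and columnwise application.

For a partial function $p$ from $R$ to $\omega$, put $p^*(y)=\lambda n.\,p((y)_n)$ whenever all these values are defined.

A *program* is a finite sequence $\pi=(f_0,\dots,f_d)$ of basic maps. Its *run* on $x$ with oracle $p$ is

$$x_0=x,\qquad x_{i+1}=x_i\oplus p^*(f_i(x_i))\quad(i<d),\qquad \pi^p(x)=f_d(x_d).$$

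If $\pi^p(x)$ is defined and $q\supseteq p$, then $\pi^q(x)=\pi^p(x)$.

We treat $[0,1]$ and $2^\omega$ through fixed arithmetical surjections from $\omega^\omega$ with arithmetical right inverses. Thus oracles and inputs may also come from these spaces.

The next lemma is a term model construction of the kind used by Hunter [H].

**Lemma 3.1.** Let $F:R\to\omega$ satisfy $F^*[R]\subseteq R$. There is an ω-model $\mathfrak M$ of $\mathsf{ACA}_0^\omega$ whose objects of type $1$ are the elements of $R$, and whose objects of type $1\to1$ are exactly the maps $\pi^F$.

*Proof.* Take the typed λ-calculus with constants for the arithmetic operations, the recursor $\mathbf R_0$, the basic maps and $F$. Interpret it in the full type structure, extending $F$ and the basic maps arbitrarily outside $R$.

We claim that for each term $t(x^1,\vec n^{\,0})$ of type $0$, the map $x\mapsto\lambda\vec n.\,t(x,\vec n)$ is given on $R$ by a program. Use induction on the long normal form of $t$. All constants have type level at most $2$. So the arguments of the head symbol have the form $\lambda\vec m^{\,0}.s(x,\vec n,\vec m)$, where $s$ is a shorter term of type $0$. By induction, one program tabulates all these arguments. The table of $t$ is obtained from it by arithmetical operations and, if necessary, a columnwise application of $F$ or of a basic map. This proves the claim.

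Conversely, every program is defined by a term. In particular, the closed terms of type $1$ denote exactly the elements of $R$.

On denotations of closed terms, let $\approx$ be equality at type $0$. At function types, put $u\approx v$ if $a\approx b$ implies $ua\approx vb$. At levels at most $1$ this is equality, so every constant is related to itself. By induction on terms, every denotation of a closed term is related to itself. Thus $\approx$ is a congruence, and the quotient is an extensional type structure with the required objects.

It contains Feferman's $\mu$, which gives $\exists^2$ and $\mathsf{QF\text{-}AC}^{1,0}$. Full induction holds because its numbers are standard. ∎

Unless stated otherwise, $R$ will be the set of reals of a model $V$ of ZFC, or an elementary substructure of it in the language of second-order arithmetic. The basic maps will be the projective maps of $V$ with parameters in $R$. Then $\mathfrak M\models\mathsf Z_2^\omega$.

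Every sequence of sets in $\mathfrak M$ has the form

$$X_n=\{x:\pi^F(x)(n)=0\}.\tag{3.1}$$

## 4. A random cut: proof of B(1)

Let $Q=\mathbb Q\cap(0,1)$. Over a model $W$ of ZFC, add reals $r_{q,\xi}\in[0,1]$, for $q\in Q$ and $\xi<\omega_1$, by the product measure algebra. Call the extension $V$. For $t\in Q$ put

$$N_t=W[(r_{q,\xi})_{q<t,\ \xi<\omega_1}].$$

The reals of $N_t$ form an elementary substructure of those of $V$. To see this, note that a real of $N_t$ lies in the extension generated by countably many of its coordinates. Both $N_t$ and $V$ are extensions of that model by the measure algebra on $[0,1]^{\omega_1}$, which is weakly homogeneous.

Let $\rho\in(0,1)$ be random over $V$, and put

$$R=\bigcup_{t<\rho}(\omega^\omega\cap N_t).$$

This is again an elementary substructure.

In $V$, let $F(r_{q,0})$ be a positive integer coding $q$, and let $F$ vanish elsewhere. Since $r_{q,0}\notin N_t$ for $q\ge t$, we have $F\restriction N_t\in N_t$. Lemma 3.1 therefore gives a model $\mathfrak M\models\mathsf Z_2^\omega$, and

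$$\pi^F\restriction N_t\in N_t\quad\text{whenever the parameters of $\pi$ lie in }N_t.\tag{4.1}$$

**Countable choice.** Given $\pi$, let $a_n$ be the infimum of those $t$ for which some $x\in N_t$ satisfies $\pi^F(x)(n)=0$. Put $a_n=1$ if there is no such $t$. The sequence $(a_n)$ belongs to $V$, and

$$\mathfrak M\models\exists x\ \pi^F(x)(n)=0\iff a_n<\rho.\tag{4.2}$$

If this holds for every $n$, then $\sup_n a_n<\rho$, because $\rho\notin V$. Choose $t$ with $\sup_n a_n<t<\rho$ such that $N_t$ contains the parameters of $\pi$. By (4.1) and choice in $N_t$, there is a sequence of witnesses in $N_t$. Thus $\mathfrak M\models\mathsf T$.

**HBU and BCT.** A function $\Psi\in\mathfrak M$ restricts to an element of some $N_t$ with $t<\rho$. Compactness in $N_t$ supplies a finite subcover, and being a finite cover by cylinders is absolute. So HBU holds, and BCT follows by Theorem A.

**BNC$^\omega$.** By (4.2), the function sending $n$ to the least suitable $m$ belongs to $V[\rho]$. Measure algebras are $\omega^\omega$-bounding. Hence this function is bounded by a function in $W$, which lies in $R$.

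**Failure of CMZ.** In $\mathfrak M$, the function $F$ is injective on

$$\{x:F(x)>0\}=\{r_{q,0}:q<\rho\}.$$

Let $U$ be the union of a sequence of intervals in $\mathfrak M$ of total length less than $1$. Choose rationals $t<t'<\rho$ such that this sequence lies in $N_t$. The event that $U$ contains all of the infinitely many independent reals $r_{q,0}$ with $t\le q<t'$ has measure zero and is coded in $N_t$. So $U$ misses one of them. ∎

## 5. Generic functions

In the remaining models, $R$ is the set of all reals of $V$, and $F$ is generic over $V$. Let $\mathbb X$ be $[0,1]$ or $2^\omega$, as computed in $V$.

**Definition.** A *frame* is a forcing in $V$, together with an assignment in $V$ of a partial function $p_c$ from $\mathbb X$ to $\omega$ to each condition $c$, such that:

- **(F1)** If $d\le c$, then $p_d\supseteq p_c$.
- **(F2)** For each $x\in\mathbb X$, the conditions $c$ with $x\in\operatorname{dom}p_c$ are dense.
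- **(F3)** If $(D_j)_{j\in\omega}\in V$ is a sequence of sets dense below $c$, then there is $d\le c$ such that, for every $j$, some $e\in D_j$ satisfies $p_e\subseteq p_d$.

We call $p_c$ the *working part* of $c$. In (F3) we do not require $d\le e$. A condition will also carry a promise about its extensions, and $d$ may discard the promise made by $e$.

For $H$ generic over $V$, put $F=\bigcup_{c\in H}p_c$.

**Lemma 5.1.** $F$ is total and $F^*[R]\subseteq R$. Every run with oracle $F$ is a run with oracle $p_c$ for some $c\in H$. The resulting model $\mathfrak M$ satisfies $\mathsf{QF\text{-}AC}^{0,1}$.

*Proof.* By (F2) and (F3), every sequence of points in $V$ lies within $\operatorname{dom}p_c$ for some $c\in H$. A run queries finitely many such sequences. This proves the first two sentences.

Suppose $c$ forces $\forall n\,\exists x\in R\ \pi^F(x)(n)=0$. Then each set

$$D_n=\{e:\exists x\ \pi^{p_e}(x)(n)=0\}$$

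is dense below $c$. Take $d$ from (F3). In $V$, choose a sequence $(x_n)$ with $\pi^{p_d}(x_n)(n)=0$. The condition $d$ forces that this is a sequence of witnesses. ∎

**Lemma 5.2.** Suppose all working parts are Borel functions with Borel domains. In $V$, let $\mathcal L$ be a countably complete filter on $[0,1]$ such that:

- (a) For each basic $f$ and Borel $b:[0,1]\to\omega^\omega$, the map $f\circ b$ agrees with a Borel map on a member of $\mathcal L$.
- (b) For each Borel $h:[0,1]\to\mathbb X$, the conditions $c$ with $h^{-1}(\operatorname{dom}p_c)\in\mathcal L$ are dense.

Then for each sequence $(X_n)\in\mathfrak M$ of subsets of $[0,1]$, there are $L\in\mathcal L$ and a sequence $(B_n)\in V$ of Borel sets with $X_n\cap L=B_n\cap L$ for all $n$.

*Proof.* We show that each stage $x_i$ of a run, viewed as a function of the input, agrees with a Borel map of $V$ on a member of $\mathcal L$.

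Suppose this holds for $x_i$. By (a), on a member of $\mathcal L$ the next queries are given by a sequence of Borel maps $h_m:[0,1]\to\mathbb X$. By (b) and (F3), some $c\in H$ satisfies $h_m^{-1}(\operatorname{dom}p_c)\in\mathcal L$ for all $m$. On the intersection of these sets, the answers are given by the Borel functions $p_c\circ h_m$. So the assertion holds for $x_{i+1}$.

Finally, apply (a) to the last map of the program and use (3.1). ∎

### Proof of B(2): measure without category

Here we take as basic maps all universally measurable maps of $V$. They have the required closure properties and include the Suslin functional.

If there is an inaccessible cardinal, we may assume by Solovay's theorem [So] that all projective sets of $V$ are Lebesgue measurable. They are then universally measurable, by the isomorphism theorem for Borel measures. In that case the basic maps include all projective maps, and $\mathfrak M$ will satisfy $\mathsf Z_2^\omega$.

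For partial functions into $\omega$, write

$$q\sqsupseteq_k p\iff q\supseteq p\ \text{ and }\ q(x)\ge k\text{ for all }x\in\operatorname{dom}q\setminus\operatorname{dom}p.$$

A condition is a pair $(p,k)$, where $k\in\omega$ and $p$ is a partial function on $[0,1]$ whose fibres $p^{-1}(n)$ are all compact and nowhere dense. Its working part is $p$. Put $(q,l)\le(p,k)$ if $q\sqsupseteq_kp$ and $l\ge k$.

Property (F1) is clear. For (F2), give a new point the value $k$. For (F3), choose a descending sequence $(p_j,k_j)$ below $(p,k)$ whose $j$th term extends a member of $D_j$, with $k_j\to\infty$. Each fibre is eventually constant along this sequence, so $(\bigcup_jp_j,k)$ is as required.

Each fibre $F^{-1}(n)$ equals $p^{-1}(n)$ for any $(p,k)\in H$ with $k>n$. The fibres are therefore closed and nowhere dense, and they cover $[0,1]$. So **BCT fails** in $\mathfrak M$.

Let $\mathcal L$ be the filter of conull sets of $V$. Hypothesis (a) of Lemma 5.2 follows from measurability.

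For (b), fix $h$ and $(p,k)$. Let $\nu$ be the image of Lebesgue measure under $h$, and choose a countable dense set $D$ with $\nu(D)=0$. By inner regularity, the Borel set $[0,1]\setminus(D\cup\operatorname{dom}p)$ contains disjoint compact sets $K_0,K_1,\dots$ that exhaust its $\nu$-measure. They are nowhere dense because they miss $D$. Extend $p$ by giving $K_i$ the value $k+i$. The new domain has $\nu$-measure one, which proves (b).

Now let $(X_n)\in\mathfrak M$ be any sequence of null sets, and take $L$ and $(B_n)$ from Lemma 5.2. The covers witnessing that $X_n$ is null belong to $V$, so $B_n$ is null in $V$. Therefore

$$\bigcup_nX_n\subseteq([0,1]\setminus L)\cup\bigcup_nB_n$$

is contained in a null set of $V$. The covers of that set belong to $\mathfrak M$. Thus **PHP holds**, even for sets that are not closed. ∎

### The Cohen ground model

For all remaining models, $V=W_0[G]$, where $G$ is generic for the forcing $\mathbb C$ of finite partial functions from $\omega_1\times\omega$ to $2$. Let $\mathbb C_\alpha$ be its restriction to $\alpha\times\omega$, and put $W_\alpha=W_0[G\cap\mathbb C_\alpha]$. The basic maps are again the projective maps.

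We use three standard facts, in which $\alpha<\omega_1$.

**(C1)** Every real of $V$ lies in some $W_\alpha$. The reals of each $W_\alpha$ form a null set in $V$.

**(C2)** For every real $z\in V$, the model $V$ is a $\mathbb C$-generic extension of $W_\alpha[z]$.

Indeed, a quotient of a countable forcing is equivalent to a countable forcing, and its product with $\mathbb C$ is equivalent to $\mathbb C$. By weak homogeneity, a statement about parameters from $W_\alpha[z]$ holds in $V$ exactly when $\mathbb C$ forces it over $W_\alpha[z]$. In particular, $W_\alpha[z]$ is closed under the projective maps of $V$ whose parameters it contains.

**(C3)** Let $g\in V$ be Cohen over $W_\alpha$, let $\tau\in W_\alpha$ be a Cohen name, and suppose $V\models\varphi(\tau^g)$. Then there is a finite $s\subset g$ such that $V\models\varphi(\tau^h)$ for every $h\supset s$ in $V$ that is Cohen over $W_\alpha$.

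This follows from (C2): take $s$ forcing that $\mathbb C$ forces $\varphi(\tau)$.

### Proof of B(3): category without compactness

Let $\lambda$ be the usual measure on $2^\omega$. A condition is a pair $(p,\varepsilon)$, where $p$ is a Borel function from a null Borel subset of $2^\omega$ to $\omega$ and

$$\lambda(U_p)<\varepsilon\le\tfrac12,\qquad U_p=\bigcup_{x\in\operatorname{dom}p}[x\restriction p(x)].$$

An extension enlarges $p$ and does not increase $\varepsilon$. The working part is $p$.

Any null Borel set $B$ can be added to the domain. Choose an open $O\supseteq B$ with $\lambda(O)<\varepsilon-\lambda(U_p)$. Give each new point $x$ the least value $m$ with $[x\restriction m]\subseteq O$. This proves (F2).

For (F3), choose $\varepsilon'$ with $\lambda(U_p)<\varepsilon'<\varepsilon$, and meet the sets $D_j$ along a descending sequence below $(p,\varepsilon')$. The union $q$ of the working parts satisfies $\lambda(U_q)\le\varepsilon'$, so $(q,\varepsilon)$ is as required.

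Any finitely many cylinders $[x\restriction F(x)]$ have union of measure less than $1/2$. Hence **HBU fails**.

Let $\mathcal L$ consist of the subsets of $[0,1]$ that contain all Cohen reals over some $W_\alpha$, $\alpha<\omega_1$. This is a countably complete filter. It contains all comeagre sets, and its members are dense. By (C3), a projective map with parameters in $W_\alpha$ is continuous on the Cohen reals over $W_\alpha$, so it agrees there with a Borel map. This gives (a) of Lemma 5.2.

For (b), a Borel map $h$ is continuous on a dense $G_\delta$ set $E$. Choose a null $G_\delta$ set $B$ containing the image of a countable dense subset of $E$. Then $E\cap h^{-1}(B)$ is a dense $G_\delta$, and $B$ can be added to the domain of any condition.

Now let $(X_n)\in\mathfrak M$ be a sequence of nowhere dense sets, with $L$ and $(B_n)$ as in Lemma 5.2. If $B_n$ were comeagre in an interval, then $B_n\cap L\subseteq X_n$ would be dense in that interval. So every $B_n$ is meagre. The set $L\setminus\bigcup_nB_n$ belongs to $\mathcal L$ and misses every $X_n$. Thus **BCT holds**. ∎

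## 6. Countable labellings: proofs of B(4)–(8)

We keep the Cohen ground model. Let $\mathcal I$ be one of the following classes of subsets of $[0,1]$:

- **Fin**, the finite sets;
- **Cpt**, the countable compact sets;
- **Bd**, the countable sets bounded away from $0$.

Each class is closed under finite unions. Membership of an enumerated set is at most $\Pi^1_1$, and hence absolute between our models of set theory.

An *$\mathcal I$-labelling* is a partial function from $[0,1]$ to the positive integers with all fibres in $\mathcal I$. For a labelling $q$, let $\bar q$ be its extension by $0$ to all of $[0,1]$.

### Copying a witness

The next lemma uses mutually generic copies, as in the perfect set argument of [So].

Fix $\alpha<\omega_1$, a program $\pi$ with parameters in $W_\alpha$, and a number $n$. Let $\Phi(q,x)$ denote either one of the statements

$$\text{“$\pi^{q}(x)$ is defined and $\pi^q(x)(n)=0$”},\qquad\text{“$\pi^{\bar q}(x)(n)=0$”}.$$

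**Lemma 6.1.** Let $q$ be an $\mathcal I$-labelling such that $p=q\restriction W_\alpha$ belongs to $W_\alpha$ and $q\sqsupseteq_kp$. Suppose $\Phi(q,x)$, where $x\notin W_\alpha$ lies in a closed rational interval $J$. Then there is an $\mathcal I$-labelling $r\sqsupseteq_kp$ with $r\restriction W_\alpha=p$ such that the set $\{y:\Phi(r,y)\}$

- (a) has at least two elements, if $\mathcal I=\mathrm{Fin}$;
- (b) is infinite, if $\mathcal I=\mathrm{Cpt}$;
- (c) has a point of $J\cap W_\alpha$ in its closure, if $\mathcal I=\mathrm{Bd}$.

*Proof.* Choose a Cohen real $g$ over $W_\alpha$ such that $W_\alpha[g]$ contains $x$ and an enumeration of $q$. Fix names $\dot q,\dot x\in W_\alpha$ for $q,x$.

By (C3), there is $s\subset g$ such that $(\dot q^h,\dot x^h)$ satisfies all the hypotheses, with the same $p,k,J$, for every Cohen $h\supset s$ in $V$. Lengthening $s$, assume that it forces over $W_\alpha$ that $\dot q$ is an $\mathcal I$-labelling and $\dot x\in J$.

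Suppose strings $s_j\supseteq s$ have been chosen for $j\ge1$. Take $\beta>\alpha$ with $g\in W_\beta$. Put $g_0=g$, and let $g_j$ be $s_j$ followed by the $(\beta+j)$th Cohen real of $G$. These reals are pairwise mutually generic over $W_\alpha$, so

$$W_\alpha[g_i]\cap W_\alpha[g_j]=W_\alpha\qquad(i\ne j).$$

Put $q_j=\dot q^{g_j}$ and $x_j=\dot x^{g_j}$. The points $x_j$ are distinct. For any nonempty $E\subseteq\omega$, the union $r=\bigcup_{j\in E}q_j$ is a function satisfying

$$r\sqsupseteq_kp,\qquad r\restriction W_\alpha=p,\qquad r\restriction W_\alpha[g_j]=q_j\quad(j\in E).$$

Moreover, $\Phi(r,x_j)$ holds for $j\in E$. For the first version of $\Phi$, this follows from $r\supseteq q_j$. For the second, (C2) shows that the run of $\pi^{\bar q_j}$ on $x_j$ queries only points of $W_\alpha[g_j]$, and there $\bar r=\bar q_j$.

It remains to choose $E$ and the $s_j$ so that the fibres of $r$ lie in $\mathcal I$ and the relevant conclusion holds.

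(a) Take $E=\{0,1\}$ and all $s_j=s$.

(b) Take $E=\omega$. For $1\le m\le j$, choose a finite union $U_{m,j}$ of open rational intervals that contains $q^{-1}(m)$ and lies within its $2^{-j}$-neighbourhood. If the fibre is empty, take $U_{m,j}=\emptyset$. Choose $s_j\subset g$ forcing $\dot q^{-1}(m)\subseteq U_{m,j}$ for all $m\le j$.

A sequence in $r^{-1}(m)$ either has infinitely many terms in one compact set $q_j^{-1}(m)$, or its distance from the compact set $q_0^{-1}(m)$ tends to zero. In both cases it has a subsequence converging in $r^{-1}(m)$. So $r^{-1}(m)$ is countable and compact.

(c) Take $E=\omega\setminus\{0\}$. Inside $W_\alpha$, choose strings $s\subseteq s_1\subseteq s_2\subseteq\cdots$, nested closed rational intervals $J_j\subseteq J$ of length at most $2^{-j}$, and rationals $\varepsilon_j>0$, such that

$$s_j\Vdash\ \dot x\in J_j\ \text{ and }\ \dot q^{-1}(j)\subseteq[\varepsilon_j,1].$$

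The $x_j$ converge to the unique point of $\bigcap_jJ_j$, which lies in $W_\alpha$. For $j\ge m$ we have $q_j^{-1}(m)\subseteq[\varepsilon_m,1]$. Hence every fibre of $r$ is bounded away from $0$. ∎

### Two kinds of frame

**The sparse frame** is defined for all three classes. A condition is a triple $(p,\alpha,k)$, where $\alpha<\omega_1$, $k\ge1$, and $p\in W_\alpha$ is an $\mathcal I$-labelling. Its working part is $\bar p\restriction W_\alpha$. Put

$$(q,\beta,l)\le(p,\alpha,k)\iff \beta\ge\alpha,\quad l\ge k,\quad q\restriction W_\alpha=p,\quad q\sqsupseteq_kp.$$

Property (F1) is clear, and (F2) follows by increasing $\alpha$. For (F3), meet the dense sets along a descending sequence $(p_j,\alpha_j,k_j)$ with $k_j\to\infty$. The union $q=\bigcup_jp_j$ is an $\mathcal I$-labelling, and $(q,\beta,k)$ is as required for large $\beta$.

By (C2), if the parameters of $\pi$ lie in $W_\alpha$, then

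$$(p,\alpha,k)\Vdash\ \pi^F(x)=\pi^{\bar p}(x)\ \text{ for all }x\in W_\alpha.\tag{6.1}$$

**The covering frame** is defined for Fin and Cpt. A condition is a triple $(p,S,k)$, where $S\subseteq\omega_1$ is finite, $k\ge1$, and $p$ is an $\mathcal I$-labelling such that

$$p\restriction W_\gamma\in W_\gamma\quad\text{for all }\gamma\in S.$$

Its working part is $p$. Put $(q,S',l)\le(p,S,k)$ if $S'\supseteq S$, $l\ge k$ and $q\sqsupseteq_kp$.

Property (F1) is clear. For (F2), give a new point the label $k$. Property (F3) needs more care, because the restrictions of the limit must stay in the models $W_\gamma$. We work with names, as in Easton's lemma.

**Lemma 6.2.** The covering frame satisfies (F3).

*Proof.* Let $c=(p,S,k)$, and let the sets $D_j$ be dense below $c$. List $S\cup\{\omega_1\}$ as $\gamma_1<\dots<\gamma_m=\omega_1$, so that $W_{\gamma_m}=V$. Choose a name for $(D_j)$, a $\mathbb C_{\gamma_i}$-name $\dot p_0^i$ for each $p\restriction W_{\gamma_i}$, and a condition $s_*\in G$ forcing all of this.

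Working in $W_0$, we construct $\mathbb C_{\gamma_i}$-names $\dot p_l^i$ such that $s_*$ forces

$$\dot p_l^m\text{ is an $\mathcal I$-labelling},\qquad \dot p_l^i=\dot p_l^m\restriction W_{\gamma_i},\qquad \dot p_{l+1}^m\sqsupseteq_{k+l}\dot p_l^m.\tag{6.2}$$

At step $l$ we treat a pair $(s,j)$ with $s\le s_*$. The triple $(\dot p_l^m,S,k+l)$ is forced to be a condition below $c$. So there are $t_l\le s$ and $\mathbb C_{\gamma_i}$-names $\dot q^i$ such that $t_l$ forces:

- $\dot q^m$ is the working part of a member of $D_j$;
- $\dot q^m\sqsupseteq_{k+l}\dot p_l^m$;
- $\dot q^i=\dot q^m\restriction W_{\gamma_i}$ for all $i$.

Let $\dot p_{l+1}^i$ name

$$\dot p_l^i\ \cup\ \bigcup\{\dot q^h:h\le i\text{ and }t_l\restriction\gamma_h\in\dot G\}.$$

To check (6.2), evaluate the names in any generic containing $s_*$. Let $h$ be largest such that $t_l\restriction\gamma_h$ belongs to the generic. If there is no such $h$, nothing changes. Otherwise consider the assertions

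$$q^h\text{ is an $\mathcal I$-labelling},\qquad q^h\sqsupseteq_{k+l}p_l^h,\qquad q^i=q^h\restriction W_{\gamma_i}\quad(i\le h).$$

They are forced by $t_l$. For Cpt, this uses that the trace of a compact fibre on $W_{\gamma_h}$ is closed in that model, and that compactness of countable sets is absolute. The assertions depend only on the generic below $\gamma_h$. Hence $t_l\restriction\gamma_h$ already forces them, and they hold.

Now $p_{l+1}^m=p_l^m\cup q^h$. This is a function, because $\operatorname{dom}q^h\subseteq W_{\gamma_h}$ and $q^h\supseteq p_l^m\restriction W_{\gamma_h}$. Its fibres are unions of two members of $\mathcal I$, and its new labels are at least $k+l$. Its restriction to $W_{\gamma_i}$ is $p_l^i\cup q^{\min(i,h)}=p_{l+1}^i$. This proves (6.2).

Let $Z$ be the countable set of coordinates occurring in $s_*$ or in some $t_l$. By bookkeeping, we treat every pair $(s,j)$ with $s\le s_*$ and $\operatorname{dom}s\subseteq Z$.

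For fixed $j$, the conditions $t_l$ chosen for $j$ are then predense below $s_*$. Indeed, any $u\le s_*$ is compatible with the condition chosen for $(u\restriction Z,j)$. So one of them belongs to $G$. For that $l$, the labelling $p_{l+1}^m$ is the working part of a member of $D_j$.

In $V$, put $q=\bigcup_lp_l^m$. Each fibre stabilises, so $q$ is an $\mathcal I$-labelling with $q\sqsupseteq_kp$. The sequences of names lie in $W_0$, so $q\restriction W_{\gamma_i}=\bigcup_lp_l^i$ belongs to $W_{\gamma_i}$. Hence $(q,S,k)$ is as required. ∎

By Lemma 5.1, all these frames give models of $\mathsf T$. In each of them, the fibres $F^{-1}(n)$ with $n\ge1$ belong to $\mathcal I$, since a condition with $k>n$ fixes the $n$th fibre.

**Lemma 6.3.** Use either kind of frame, and let $(X_n)\in\mathfrak M$. Suppose that

- $\mathcal I=\mathrm{Fin}$ and every $X_n$ has at most one element, or
- $\mathcal I=\mathrm{Cpt}$ and every $X_n$ is finite.

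Then $\bigcup_nX_n\subseteq W_\alpha$ for some $\alpha<\omega_1$.

*Proof.* Write $X_n$ as in (3.1), and let $c$ force the hypothesis. Extend $c$ so that it has the form $(p,\alpha,k)$, or $(p,S,k)$ with $\alpha=\max S$, where $W_\alpha$ contains $p$ and the parameters of $\pi$. We claim that $c$ forces $\bigcup_nX_n\subseteq W_\alpha$.

Otherwise some $d\le c$ forces $x\in X_n$ for some $n$ and some $x\notin W_\alpha$. After extending $d$, its labelling $q$ satisfies $\Phi(q,x)$. In the sparse frame we use the second version of $\Phi$, by (6.1). In the covering frame we use the first, by Lemma 5.1.

We have $q\restriction W_\alpha\in W_\alpha$ and $q\sqsupseteq_kq\restriction W_\alpha\sqsupseteq_kp$. Take $r$ from Lemma 6.1(a) or (b). Then $(r,\beta,k)$ for large $\beta$, respectively $(r,S,k)$, is a condition below $c$. It forces that $X_n$ has at least two elements if $\mathcal I=\mathrm{Fin}$, and infinitely many if $\mathcal I=\mathrm{Cpt}$. This contradicts the choice of $c$. ∎

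### Proofs of B(7) and B(8)

Use the covering frame. The fibres $F^{-1}(n)$ with $n\ge1$ cover $[0,1]$.

For Cpt they are closed and null, so WBCT fails. By Lemma 6.3 and (C1), the union of any sequence of finite sets in $\mathfrak M$ is null. So FMZ holds.

For Fin the fibres are finite, so NIN$_{\rm alt}$ fails. By Lemma 6.3 and (C1), CMZ holds. ∎

### Proofs of B(5) and B(6)

Use the sparse frame, and let $(X_n)$ satisfy the hypothesis of Lemma 6.3. Choose $(p,\alpha,k)\in H$ with $\alpha$ large enough for that lemma and for the parameters of $\pi$. By (6.1),

$$X_n=\{x\in W_\alpha:\pi^{\bar p}(x)(n)=0\}.$$

Thus the whole sequence belongs to $V$, where its union can be enumerated. This gives enum for Cpt, and cocode₀ for Fin.

Let $U$ be the union of a sequence of intervals in $V$ of total length less than $1$. Given a condition $(p,\alpha,k)$, fact (C1) provides a point outside $U\cup W_\alpha$. We can extend the condition by giving this point the label $k$. By genericity, $U$ does not cover $\bigcup_{n\ge1}F^{-1}(n)$. Hence PHP fails for Cpt, and FMZ fails for Fin. ∎

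### Proof of B(4)

Use the sparse frame for Bd. Suppose $c=(p,\alpha,k)$ forces that $C=\{x:\pi^F(x)(0)=0\}$ is closed in $\mathfrak M$, with the parameters of $\pi$ in $W_\alpha$. We claim that, for every closed rational interval $J$, the condition $c$ forces

$$C\cap J\ne\emptyset\iff\exists y\in J\cap W_\alpha\ \ \pi^{\bar p}(y)(0)=0.\tag{6.3}$$

The implication from right to left follows from (6.1).

Conversely, suppose $(q,\beta,l)\le c$ forces $x\in C\cap J$. We may assume $x\in W_\beta$. If $x\in W_\alpha$, then (6.1) applies directly. Otherwise Lemma 6.1(c) gives a labelling $r$ and points $x_j\to y\in J\cap W_\alpha$ with $\pi^{\bar r}(x_j)(0)=0$. For large $\beta'$, the condition $(r,\beta',k)\le c$ forces every $x_j$ into $C$. It therefore forces $y\in C$. By (6.1), $\pi^{\bar p}(y)(0)=0$, which proves the claim.

By (6.3), the set of closed rational intervals missing $C$ belongs to $V$. Their relative interiors have union $[0,1]\setminus C$. Thus **open holds**.

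Finally, consider

$$B=\{(n,m):n\ge1\text{ and }\exists x<2^{-m}\ F(x)=n\}.$$

Given $(p,\alpha,k)$, choose $m$ with $p^{-1}(k)\subseteq[2^{-m},1]$. The extension $(p,\alpha,k+1)$ forces $(k,m)\notin B$. Giving the label $k$ to a point of $(0,2^{-m})\setminus W_\alpha$ instead forces $(k,m)\in B$. No condition decides all of $B$, so $B\notin V$. Hence **BOOT fails**. ∎

This completes the proof of Theorem B.

## 7. Proof of Theorem C

First consider the positive implications.

- Two of them are Theorem A, and BOOT → open is immediate.
- The implications open → PHP → WBCT and BCT → WBCT are in [S1, Figure 1].
- For open → enum, place scaled copies of the finite sets $X_n$ in disjoint closed intervals converging to $0$, and add $0$. From a code for this closed set, one lists its isolated points arithmetically.
- The others hold because singletons are finite, finite sets are closed and null, enumerable sets are null, and $[0,1]$ is not null.

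Every principle is reachable from BOOT along the displayed arrows. For any other $P$, each principle not reachable from $P$ implies a principle listed beside $P$ below. The indicated model of Theorem B satisfies $P$ and refutes the listed principle.

| $P$ | Refuted principles and their models |
|---|---|
| open | BOOT (4) |
| enum | PHP (5) |
| cocode₀ | FMZ (6) |
| HBU | CMZ (1) |
| BCT | CMZ (1), HBU (3) |
| WBCT | CMZ (1), BCT (2) |
| NIN$_{\rm alt}$ | CMZ (1), WBCT (7) |
| NIN | CMZ (1), NIN$_{\rm alt}$ (8) |
| PHP | BCT (2) |
| FMZ | WBCT (7) |
| CMZ | NIN$_{\rm alt}$ (8) |

So there are no further implications. ∎

The reals of each model are elementarily equivalent to those of a model of ZFC. Theorem C therefore remains true if all second-order consequences of ZFC are added to $\mathsf T$.

The inaccessible is used only to make the projective maps measurable in model (2). I do not know whether PHP + ¬BCT can be shown consistent with full $\mathsf T$ in ZFC alone.
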